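# A short proof of the multilinear estimates for Calderón commutators, with the sharp range of exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the strong-type and endpoint estimates for the $n$-th order Calderón commutator on $\mathbb R^d$, the main theorem of X. Lai's *Multilinear estimates for Calderón commutators*. All the estimates follow from one distributional inequality. The only substantial inputs are the linear $T(1)$ theorem and the Sobolev–Poincaré inequality. For $n\ge2$, the range of exponents stated in that paper is too large. We prove the theorem at every exponent where it is true and give counterexamples at all the others.

## 1. Introduction

Let $d\ge2$ and $n\ge1$. Let $K:\mathbb R^d\setminus\{0\}\to\mathbb C$ satisfy, for some $0<\delta\le1$,

$$|K(z)|\lesssim|z|^{-d},\qquad |K(z-y)-K(z)|\lesssim \frac{|y|^\delta}{|z|^{d+\delta}}\quad(|z|>2|y|),\tag{1}$$

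$$\int_{R<|z|<2R}K(z)\,(z/|z|)^\alpha\,dz=0\qquad(R>0,\ |\alpha|=n).\tag{2}$$

For $A=(A_1,\dots,A_n)$ with $A_i\in W^{1,1}_{\rm loc}$, put

$$\mathcal C_{\varepsilon,R}[A;f](x)=\int_{\varepsilon<|x-y|<R}K(x-y)\prod_{i=1}^n\frac{A_i(x)-A_i(y)}{|x-y|}\,f(y)\,dy,\qquad \mathcal C_*=\sup_{0<\varepsilon<R<\infty}|\mathcal C_{\varepsilon,R}|.$$

The commutator $\mathcal C[A;f]$ is the limit as $R\to\infty$ and $\varepsilon=2^{-k}\to0$. We take $\varepsilon$ dyadic because (2) concerns only annuli of ratio 2. If (2) holds on all annuli, the proofs below give convergence for unrestricted $\varepsilon\to0$. In any case, bounds for $\mathcal C_*$ cover every such choice of principal value.

Let $1\le p,q_1,\dots,q_n\le\infty$, with $\frac1r=\frac1p+\sum_i\frac1{q_i}>0$. We study the estimates

$$\|\mathcal C[A;f]\|_{L^r}\lesssim\|f\|_p\prod_i\|\nabla A_i\|_{q_i},\tag{S}$$

$$\|\mathcal C[A;f]\|_{L^{r,\infty}}\lesssim\|f\|_p\prod_i\|\nabla A_i\|_{X_{q_i}}.\tag{W}$$

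Here $X_q=L^q$ for $q\ne d$, and $X_d$ is the Lorentz space $L^{d,1}$, with norm $\int_0^\infty|\{|g|>t\}|^{1/d}dt$.

### Previous results

For $n=1$, the main results are due to A. P. Calderón [3] and C. P. Calderón [4, 5]. The one-dimensional endpoint for all $n$ is due to Duong, Grafakos and Yan [8]. For $r\ge1$ and $p,q_i>1$, (S) follows from the theory of Christ and Journé [6] and of Seeger, Smart and Street [14].

The most general statement is Lai's [12, Theorem 1.1]. It asserts:

1. (S) holds if $r>\frac d{d+n}$ and $p,q_1,\dots,q_n>1$.
2. (W) holds in the remaining cases with $r\ge\frac d{d+n}$.
3. If $r<\frac d{d+n}$, the commutator can be infinite on a ball.

The proof in [12] starts from the main theorem of [14]. It treats the cases of all $q_i\ge d$, all $q_i<d$, and mixed exponents separately, each time distinguishing $p<\infty$ from $p=\infty$. It uses the Mary Weiss maximal operator, Calderón–Zygmund decompositions of the gradients, five kinds of exceptional sets, Whitney cubes and multilinear interpolation.

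The sequel [13] states weighted bounds for the maximal truncation in the same range. It starts from the Lipschitz case, but it also uses the Weiss operator, separate cases and interpolation. I know of no other proof.

### The theorem

The correct range is determined by

$$\sigma=\frac1p+\sum_{i=1}^n\Big(\frac1{q_i}-\frac1d\Big)_+ .$$

**Theorem 1.** *Let $K$ satisfy (1) and (2).*

**(a)** *If $\sigma<1$ and all $q_i>1$, then (S) holds, even for $\mathcal C_*$.*

**(b)** *If $\sigma\le1$, then (W) holds, even for $\mathcal C_*$. If $\sigma<1$, one may replace $L^{d,1}$ by $L^d$. For all such data, the limit $\mathcal C[A;f]$ exists almost everywhere. In particular,*

$$\|\mathcal C_*[A;f]\|_{L^{d/(d+n),\infty}}\lesssim\|f\|_1\prod_i\|\nabla A_i\|_{L^{d,1}}.$$

**(c)** *If $\sigma>1$ and $K\not\equiv0$, there are $f\in L^p$ and $A_i$ with $\nabla A_i\in X_{q_i}$ for which the integral defining $\mathcal C[A;f]$ diverges at every point of a ball. Moreover, (W) fails for $C_c^\infty$ data.*

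**(d)** *If $\sigma=1$, then (S) fails for $K(z)=z_1^{n+1}|z|^{-d-n-1}$. If $\sigma=1$ and $K\not\equiv0$, no factor $L^{d,1}$ in (W) can be replaced by $L^{d,v}$ with $v>1$.*

**Comparison with Lai's statement.** We always have $\sigma\ge\frac1r-\frac nd$, so (c) contains assertion 3. Suppose that $n=1$, or that all $q_i\le d$, or that all $q_i\ge d$. Then $\sigma=\max(\frac1p,\frac1r-\frac nd)$, so (a) and (b) contain assertions 1 and 2.

For mixed exponents, assertions 1 and 2 are **false as stated**. For example,

$$d=n=2,\quad q_1=\infty,\quad q_2=p=\tfrac65\qquad\text{give}\qquad r=\tfrac35>\tfrac d{d+n},\quad\sigma=\tfrac76>1.$$

The gap is in [12, §2.5, Step 13]. There, an inequality amounting to $\sigma\le1$ is said to follow from $r\ge d/(d+n)$. The same example applies to [13, Theorem 1.1]. By Theorem 1, an instance of assertion 1 is true exactly when $\sigma<1$, and an instance of assertion 2 is true exactly when $\sigma\le1$.

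**What is new.** The main contribution is the proof. One inequality, Proposition 4, gives both (S) and (W) for all exponents, including $q_i=1$, $q_i=d$ and $p=\infty$. It needs no multilinear singular integral theory, no Weiss operator, no decomposition into cubes and no multilinear interpolation. The corrected range and part (d) also appear to be new. The second half of (d) answers the question in [12, Remark 1.3].

**Borrowed ideas.** Replacing $A_i$ by a Lipschitz function off a small set is C. P. Calderón's idea [4, 5], and it is also the basis of [12]. Taking that set to be a level set of a maximal function of $\nabla A_i$ is the usual Lipschitz truncation [1, 2]. The $L^{d,1}$ maximal function is Stein's [15]. The error term below is a Marcinkiewicz integral. The induction in Section 2 follows David and Journé [7].

**Notation.** Balls are open. We write $\langle g\rangle_B$ for the mean of $g$ on $B$, and $\langle g\rangle_{s,B}=|B|^{-1/s}\|g1_B\|_s$. Implicit constants in the upper bounds depend only on $d$, $n$, the exponents and the constants in (1).

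## 2. Lipschitz symbols

This case is classical. We include the proof so that no result about commutators is assumed.

A kernel $L(x,y)$ is *standard* if it and its transpose satisfy $|L(x,y)|\lesssim|x-y|^{-d}$ and

$$|L(x,y)-L(x',y)|\lesssim|x-x'|^\delta|x-y|^{-d-\delta}\qquad(|x-y|>2|x-x'|).$$

We use the $T(1)$ theorem [7] in the form given in [16, Ch. VII, §3], combined with the usual bounds for maximal truncations [16, Ch. I, §7]. See also [11, §§4.2–4.3].

**The $T(1)$ theorem.** *Let $L$ be a standard kernel, and put $T_{\varepsilon,R}f(x)=\int_{\varepsilon<|x-y|<R}L(x,y)f(y)\,dy$. Suppose that*

$$\int_B|T_{\varepsilon,R}1|^2\lesssim R^d\quad\text{for all }\varepsilon<R\text{ and all balls }B\text{ of radius }R,\tag{3}$$

*and that the same holds for the transposed kernel. Then $\sup_{\varepsilon<R}|T_{\varepsilon,R}f|$ is bounded on $L^u$ for $1<u<\infty$ and is of weak type $(1,1)$. The bounds depend only on $d,\delta,u$ and the constants in the hypotheses.*

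**Lemma 2.** *Let $n\ge0$, let $K$ satisfy (1) and (2), and let the $A_i$ be $1$-Lipschitz. Then $f\mapsto\mathcal C_*[A;f]$ is bounded on $L^u$ for $1<u<\infty$ and is of weak type $(1,1)$, uniformly in $A$. The limit $\mathcal C[A;f]$ exists a.e. for $f\in L^u$, $1\le u<\infty$.*

*Proof.* The kernel is standard. Its transpose has the same form, with $(-1)^nK(-z)$ in place of $K(z)$. So the bounds follow once we check (3).

Given the bounds, it suffices to prove convergence for $f\in C_c^1$. Since $f(y)=f(x)+O(|x-y|)$, this reduces to the a.e. convergence of $\mathcal C_{2^{-k},1}[A;1]$.

We prove both facts by induction on $n$. For $n=0$, (1) and (2) give $|\mathcal C_{\varepsilon,R}1|\lesssim1$ and $\mathcal C_{2^{-k},1}1=0$.

For $n\ge1$, put

$$H(z)=\int_1^\infty K(\tau z)\,\tau^{d-n-1}d\tau,\qquad K_l(z)=H(z)\frac{z_l}{|z|}.$$

The kernels $\tau^dK(\tau z)$ satisfy (1) and (2) uniformly in $\tau$, and $\int_1^\infty\tau^{-n-1}d\tau<\infty$. Hence $H$ satisfies (1) and (2), and $K_l$ satisfies them with $n-1$ in place of $n$. For $|\theta|=1$ we also have

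$$\partial_t\big(t^{d-n}H(t\theta)\big)=-t^{d-n-1}K(t\theta).$$

Write $y=x-t\theta$ and integrate by parts in $t$. With superscripts indicating the kernel, this gives

$$\mathcal C^K_{\varepsilon,R}[A;1]=b_\varepsilon-b_R+\sum_{i=1}^n\sum_{l=1}^d\mathcal C^{K_l}_{\varepsilon,R}\big[(A_k)_{k\ne i};\,\partial_lA_i\big],\tag{4}$$

where

$$b_t(x)=\int_{S^{d-1}}t^dH(t\theta)\prod_i\frac{A_i(x)-A_i(x-t\theta)}t\,d\theta=O(1).$$

For $x$ in a ball $B$ of radius $R$, we may replace $\partial_lA_i$ in (4) by $1_{2B}\,\partial_lA_i$. The $L^2$ bound for order $n-1$ then gives (3).

By induction, the double sum in (4) converges a.e. when $R=1$ and $\varepsilon=2^{-k}\to0$. At a point where all the $A_i$ are differentiable, we have as $t\to0$

$$b_t(x)=\sum_{|\alpha|=n}c_\alpha(x)\mu_\alpha(t)+o(1),\qquad\mu_\alpha(t)=\int_{S^{d-1}}t^dH(t\theta)\,\theta^\alpha d\theta.$$

Differentiating the identity $\int_R^{2R}\mu_\alpha(t)\,dt/t=0$ gives $\mu_\alpha(2R)=\mu_\alpha(R)$. So $b_{2^{-k}}(x)$ converges as well. ∎

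## 3. Maximal functions and the Poincaré inequality

Let $X=L^s$ with $1\le s\le\infty$, or let $X=L^{d,1}$ and $s=d$. Define

$$M_Xg(x)=\sup_{B\ni x}|B|^{-1/s}\|g1_B\|_X.$$

This function is lower semicontinuous. It dominates $\langle|g|\rangle_B$ on $B$, so $|g|\le M_Xg$ a.e. By the Hardy–Littlewood theorem, $M_{L^s}$ is bounded on $L^q$ for $q>s$.

For $s<\infty$ we also have

$$|\{M_Xg>t\}|\lesssim t^{-s}\|g\|_X^s.\tag{5}$$

This follows from Vitali's covering lemma and the inequality $\sum_k\|g1_{B_k}\|_X^s\le\|g\|_X^s$ for disjoint balls $B_k$. For $L^{d,1}$, that inequality is Minkowski's inequality in $\ell^d$, applied to the integral defining the norm.

We always redefine $A\in W^{1,1}_{\rm loc}$ on a null set so that $A(x)=\lim_{k\to\infty}\langle A\rangle_{B(x,2^{-k})}$ wherever the limit exists. Put $1/s^*=(1/s-1/d)_+$.

**Lemma 3.** *Let $1\le s\le\infty$ and $N=M_{X_s}|\nabla A|$. If $B$ is a ball of radius $\rho$ and $x\in B$, then*

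$$\langle A-A(x)\rangle_{s^*,B}\lesssim\rho\,N(x).\tag{6}$$

*Consequently, on $\{N\le t\}$ the function $A$ agrees with an $O(t)$-Lipschitz function on $\mathbb R^d$.*

*Proof.* We may assume $N(x)<\infty$. First,

$$\big\langle A-\langle A\rangle_B\big\rangle_{s^*,B}\lesssim\rho\,|B|^{-1/s}\|1_B\nabla A\|_{X_s}\le\rho\,N(x).\tag{7}$$

For $s<d$, this is the Sobolev–Poincaré inequality [9, §4.5]. For $s\ge d$, it follows from the standard bound [10, Lemma 7.16]

$$|A(y)-\langle A\rangle_B|\lesssim\int_B|\nabla A(z)|\,|y-z|^{1-d}dz\qquad\text{for a.e. }y\in B.$$

If $s>d$, apply Hölder's inequality. If $s=d$, apply $\int_E|y-z|^{1-d}dz\lesssim|E|^{1/d}$ to the level sets of $1_B|\nabla A|$.

By (7), the means of $A$ on two balls that contain $x$ and have radii comparable to $t$ differ by $O(tN(x))$. Summing over dyadic $t\lesssim\rho$ gives $|A(x)-\langle A\rangle_B|\lesssim\rho N(x)$. This proves (6).

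Applying (6) at both $x$ and $x'$ with $B=B(x,2|x-x'|)$ gives

$$|A(x)-A(x')|\lesssim|x-x'|\,(N(x)+N(x')).$$

So $A$ is $Ct$-Lipschitz on $\{N\le t\}$. For real $A$, an extension is $y\mapsto\inf_{N(x)\le t}\,(A(x)+Ct|x-y|)$. For complex $A$, extend the real and imaginary parts. ∎

## 4. The main inequality

We call $f$ the $0$-th entry of $\mathcal C[A;f]$, and $A_i$ the $i$-th entry. Fix $s_0,\dots,s_n\in[1,\infty]$ with

$$\frac1{s_0}+\sum_{i=1}^n\frac1{s_i^*}\le1,\tag{8}$$

and put

$$N_0=M_{L^{s_0}}f,\qquad N_i=M_{X_{s_i}}|\nabla A_i|\quad(1\le i\le n).$$

By (6), (8) and Hölder's inequality, the truncated integrals converge absolutely wherever all the $N_i$ are finite.

**Proposition 4.** *Let $G=\{\max_{0\le i\le n}N_i>1\}$. For any $j\in\{0,\dots,n\}$ and $1\le m<\infty$,*

$$|\{\mathcal C_*[A;f]>1\}|\lesssim_m|G|+\int_{\mathbb R^d}\min(1,N_j)^m.$$

*If the right side is finite, then $\mathcal C[A;f]$ exists a.e. outside $G$.*

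*Proof.* Denote the last integral by $\Phi$, and assume $|G|+\Phi<\infty$. The set $F=G^c$ is closed and nonempty. Put $\rho(y)=\operatorname{dist}(y,F)$.

By Lemma 3, there are $O(1)$-Lipschitz functions $\tilde A_i$ equal to $A_i$ on $\{N_i\le1\}\supset F$. Put $\tilde f=f1_{\{N_0\le1\}}$, so that $|\tilde f|\le1$ a.e. For $y\in G$, define

$$w(y)=|f(y)|\prod_{i=1}^n\Big(1+\frac{|A_i(y)-\tilde A_i(y)|}{\rho(y)}\Big).$$

**Step 1: $\int_Gw\lesssim|G|$.** For $z\in G$, let $B_z=B(z,\rho(z)/2)$, and let $x\in F$ be a point nearest to $z$. For $y\in B_z$ we have $\rho(y)\ge\rho(z)/2$. Since $\tilde A_i(x)=A_i(x)$, we also have

$$|A_i(y)-\tilde A_i(y)|\le|A_i(y)-A_i(x)|+C\rho(z).$$

The ball $B=4B_z$ contains $x$, and all $N_i(x)\le1$. So Hölder's inequality, (8) and (6) give

$$\langle w\rangle_{B_z}\lesssim\langle f\rangle_{s_0,B}\prod_i\Big(1+\frac{\langle A_i-A_i(x)\rangle_{s_i^*,B}}{\rho(z)}\Big)\lesssim1.$$

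If $y\in G$ and $|z-y|<\rho(y)/3$, then $\frac23\rho(y)<\rho(z)<\frac43\rho(y)$. Hence $z\in G$, $y\in B_z$ and $|B_z|\approx\rho(y)^d$. By Fubini's theorem,

$$\int_Gw(y)\,dy\lesssim\int_G\langle w\rangle_{B_z}\,dz\lesssim|G|.$$

**Step 2: replacing $(A,f)$ by $(\tilde A,\tilde f)$.** Let $x\in F$. The integrands of $\mathcal C[A;f](x)$ and $\mathcal C[\tilde A;f](x)$ agree for $y\in F$. For $y\in G$,

$$\frac{A_i(x)-A_i(y)}{|x-y|}=\frac{\tilde A_i(x)-\tilde A_i(y)}{|x-y|}+\frac{\rho(y)}{|x-y|}\cdot\frac{\tilde A_i(y)-A_i(y)}{\rho(y)}.$$

The first term on the right is $O(1)$, and $\rho(y)/|x-y|\le1$. Multiplying over $i$, we see that the two integrands differ by $O\big(\rho(y)w(y)|x-y|^{-d-1}\big)$. Therefore, on $F$,

$$\mathcal C_*[A;f]\le CE+\mathcal C_*[\tilde A;f-\tilde f]+\mathcal C_*[\tilde A;\tilde f],\qquad E(x)=\int_G\frac{\rho(y)\,w(y)}{|x-y|^{d+1}}\,dy.\tag{9}$$

Since $\int_F|x-y|^{-d-1}dx\lesssim1/\rho(y)$, Step 1 gives $\int_FE\lesssim|G|$. It also gives $\|f-\tilde f\|_1\le\int_Gw\lesssim|G|$. By Chebyshev's inequality and the weak $(1,1)$ bound of Lemma 2, the subset of $F$ where either of the first two terms on the right of (9) exceeds $1/3$ has measure $O(|G|)$.

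**Step 3: the bounded part.** It remains to prove

$$\|\mathcal C_*[\tilde A;\tilde f]\|_u^u\lesssim\Phi,\qquad u=m+1.\tag{10}$$

For $k\ge0$ let $U_k=\{N_j>2^{-k}\}$, so that $|U_k|\le2^{km}\Phi$. We truncate the $j$-th entry at every level $2^{-k}$:

- If $j=0$, let $e_k=f1_{U_k^c}$. Then $|e_k|\le2^{-k}$ a.e. and $e_0=\tilde f$.
- If $j\ge1$, let $e_k$ be an $O(2^{-k})$-Lipschitz function equal to $A_j$ on $U_k^c$, with $e_0=\tilde A_j$.

In both cases $a_k=e_{k-1}-e_k$ vanishes outside $U_k$. Let $T^k_{\varepsilon,R}$ be $\mathcal C_{\varepsilon,R}[\tilde A;\tilde f]$ with its $j$-th entry replaced by $a_k$, and let $T^k_*=\sup_{\varepsilon<R}|T^k_{\varepsilon,R}|$. Then

$$\mathcal C_{\varepsilon,R}[\tilde A;\tilde f]=\sum_{k\ge1}T^k_{\varepsilon,R},$$

because the remainder after $k$ terms is $O(2^{-k}\log(R/\varepsilon))$. We claim that

$$\|T^k_*\|_u\lesssim2^{-k}|U_k|^{1/u}.\tag{11}$$

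If $j=0$, this is Lemma 2. If $j\ge1$, split $\tilde f=\tilde f1_{U_k}+\tilde f1_{U_k^c}$. Lemma 2 handles the first part. In the second part $a_k(y)=0$, so the integral vanishes for $x\notin U_k$. For $x\in U_k$, put $\ell=\operatorname{dist}(x,U_k^c)$. Then $|a_k(x)|\lesssim2^{-k}\ell$, and the integral is absolutely bounded by

$$C\,|a_k(x)|\int_{|x-y|\ge\ell}|x-y|^{-d-1}dy\lesssim2^{-k}.$$

This proves (11). Since $2^{-k}|U_k|^{1/u}\le2^{-k/u}\Phi^{1/u}$, summing over $k$ gives (10).

**Convergence.** At a.e. point of $F$, we have written $\mathcal C_{\varepsilon,R}[A;f]$ as a sum of pieces. Each piece is either a truncation of an absolutely convergent integral or converges by Lemma 2. The sum converges uniformly in $\varepsilon$ and $R$, because $\sum_kT^k_*<\infty$ a.e. So the limit exists a.e. on $F$. ∎

### Proof of Theorem 1(a) and (b)

Write $q_0=p$, and normalize every norm on the right side of the desired estimate to be 1. Choose the $s_i$ as follows.

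- If $\sigma=1$, take $s_i=q_i$.
- If $\sigma<1$, take $s_i=q_i$ when $q_i\in\{1,\infty\}$. Otherwise take $s_i\in(1,q_i)\setminus\{d\}$, close enough to $q_i$ that (8) holds.

When $q_i=\infty$, we have $N_i\le1$. Put

$$h=\max_{i:\,q_i<\infty}N_i^{q_i}.$$

By (5) and the Hardy–Littlewood theorem, $\|h\|_{L^{1,\infty}}\lesssim1$. In case (a) we have $\|h\|_1\lesssim1$.

Fix $t>0$ and multiply the $i$-th entry by $t^{-1/q_i}$ for each $i$. This multiplies $\mathcal C_*$ by $t^{-1/r}$, and the set $G$ becomes $\{h>t\}$. Since $r<\infty$, some $q_j$ is finite. Proposition 4 with this $j$ and $m=2q_j$ gives

$$\big|\{\mathcal C_*[A;f]^r>t\}\big|\lesssim\int_{\mathbb R^d}\min(1,h/t)^2\,dx.\tag{12}$$

The right side equals $2t^{-2}\int_0^t\tau\,|\{h>\tau\}|\,d\tau\lesssim1/t$. This is the weak-type estimate. The limit $\mathcal C[A;f]$ exists a.e. on each set $\{h\le t\}$, hence a.e. on $\mathbb R^d$.

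In case (a), integrate (12) in $t$. Since $\int_0^\infty\min(1,h/t)^2dt=2h$, we get $\|\mathcal C_*[A;f]\|_r^r\lesssim\|h\|_1\lesssim1$. ∎

## 5. Counterexamples

Let $K\not\equiv0$. After multiplying $K$ by a constant, we may assume $K(z_0)=1$ for some $z_0\ne0$. By continuity, there is $0<a<\frac14\min(1,|z_0|)$ such that $\operatorname{Re}K\ge\frac12$ on $B(z_0,2a)$. If $f$ and the $A_i$ are nonnegative and supported in $B(0,a)$, then

$$(-1)^n\operatorname{Re}\mathcal C[A;f](x)\gtrsim\int fA_1\cdots A_n\qquad\text{for all }x\in B(z_0,a).\tag{13}$$

Fix $\varphi\in C_c^\infty(B(0,a))$ with $0\le\varphi\le1$ and $\varphi=1$ near $0$. Let $S=\{1\le i\le n:q_i<d\}$.

### Proof of (c)

Take $f=\varphi|y|^{-\beta_0}$ and $A_i=\varphi|y|^{-\beta_i}$, where

$$\beta_0=\frac d{\sigma p},\qquad\beta_i=\frac d\sigma\Big(\frac1{q_i}-\frac1d\Big)_+.$$

Since $\sigma>1$, we have $f\in L^p$, and $(\beta_i+1)q_i<d$ for $i\in S$. For $i\notin S$ we have $A_i=\varphi$. So $\nabla A_i\in X_{q_i}$ for every $i$. But $\sum_{i=0}^n\beta_i=d$, so the right side of (13) is infinite.

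For smooth examples, let $0<\eta<\frac14$ and take

$$f=\eta^{-d/p}\varphi(y/\eta),\qquad A_i=\eta^{1-d/q_i}\varphi(y/\eta)\ \ (i\in S),\qquad A_i=\varphi\ \ (i\notin S).\tag{14}$$

The norms on the right of (W) do not depend on $\eta$. However, $\int fA_1\cdots A_n\gtrsim\eta^{d(1-\sigma)}\to\infty$ as $\eta\to0$. By (13), (W) fails. ∎

### Proof of (d)

Let $\sigma=1$.

*The Lorentz index.* Suppose $q_1=d$. In (14), replace $A_1$ by

$$A_1(y)=\varphi(y)\log\log\frac1{|y|^2+\eta^2}.$$

Uniformly in $\eta$, we have $|\nabla A_1(y)|\lesssim1_{\{|y|<a\}}\big(|y|\log(1/|y|)\big)^{-1}$. This majorant belongs to $L^{d,v}$ for every $v>1$. On the other hand, $\int fA_1\cdots A_n\gtrsim\log\log(1/\eta)\to\infty$. By (13), (W) fails with $L^{d,v}$ in the first factor.

*The strong type.* The kernel $K(z)=z_1^{n+1}|z|^{-d-n-1}$ satisfies (1), and it satisfies (2) by oddness. Let $\chi\in C_c^\infty(B(0,2))$ equal 1 on $B(0,1)$. For large $L$, take

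$$f=\varphi,\qquad A_i=\varphi\ \ (i\in S),\qquad A_i(x)=(1-\chi(x))\,\chi(x/L)\,|x|^{1-d/q_i}\ \ (i\notin S).$$

The right side of (S) is $O((\log L)^\gamma)$, where $\gamma=\sum_{i\notin S}1/q_i$. The condition $\sigma=1$ says that

$$\frac1r=1+\frac{|S|}d+\gamma.$$

For $4\le|x|\le L$ and $x_1\ge|x|/2$, the integrand has constant sign, and

$$|\mathcal C[A;f](x)|\gtrsim|x|^{-d-|S|-d\gamma}=|x|^{-d/r}.$$

Hence $\|\mathcal C[A;f]\|_r\gtrsim(\log L)^{1/r}$. Since $1/r>\gamma$, (S) fails as $L\to\infty$. ∎
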